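# Approximate quantum codes violate the quantum Hamming bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Ma, Tan and Wright proved that Haar-random codes approximately attain the quantum Hamming bound. They conjectured that no approximate code, degenerate or not, does better. The corresponding statement for exact codes was recently proved by Zhang and Chen.

We disprove the conjecture in every local dimension. For qubits and every $p\in[0.184,0.189]$, we obtain codes of rate strictly greater than $1-h_2(p)-p\log_2 3$ that correct $pn$ adversarial errors with exponentially small diamond-norm error. The errors may occur in superposition, one decoder works for all of them, and no key is shared. In large local dimension the bound fails by a factor $2^{n/100}$. The construction adapts Guruswami and Smith's idea of protecting a long payload with a little control information that the adversary cannot exploit.

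## 1. Introduction

### 1.1 The problem and previous work

Logarithms are base 2, and $h_2$ is the binary entropy. Let $\mathcal E_t$ be the linear span of the operators on $(\mathbb C^q)^{\otimes n}$ that act on at most $t$ qudits. Its dimension is
$$N_t=\sum_{i\le t}\binom ni(q^2-1)^i .$$

We use the model of [LS08, MTW25]. An **$(n,K,t,\varepsilon)_q$ code** consists of an isometric encoding $\mathsf{Enc}$ of $\mathbb C^K$ into $(\mathbb C^q)^{\otimes n}$ and a channel $\mathsf{Dec}$ such that
$$\tfrac12\|\mathsf{Dec}\circ\mathcal N\circ\mathsf{Enc}-\mathrm{id}\|_\diamond\le\varepsilon$$
for every channel $\mathcal N$ with Kraus operators in $\mathcal E_t$.

The quantum Hamming bound is the inequality $KN_t\le q^n$. For $t=\lfloor pn\rfloor$, it asymptotically limits the rate $\frac1n\log K$ to
$$R_H=\log q-h_2(p)-p\log(q^2-1).$$
For nondegenerate codes it is a dimension count. Whether degeneracy can defeat it has been asked since the 1990s.

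* **Exact codes.** Zhang and Chen [ZC26a, ZC26b] proved that every exact code with $K>1$ obeys the bound, in every local dimension.
* **Approximate codes with a key.** Leung and Smith [LS08] achieved $R_H$ for qubits with a logarithmic shared key. They left the capacity open and suggested that higher rates may be possible.
* **Large alphabets.** The codes of [CGS05, BGG24] correct up to twice as many errors as exact codes can.
* **The best known rate.** Ma, Tan and Wright [MTW25] showed that Haar-random codes achieve $R_H$ for all $q$, without a key. They wrote: "We conjecture that Haar random codes are optimal, and that degeneracy cannot be used to outperform them."

Degenerate codes do beat $R_H$ against *independent depolarizing* noise [DSS98]; see [AKL+26] for recent progress. Those results do not cover an adversary who adapts to the code. To my knowledge, no positive rate above $R_H$ was known in the model above for any $q$ and $p$.

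### 1.2 Results

For $0<p<1/2$, define
$$b=1-\frac{pq^2}{q^2-1},\qquad \beta=2\sqrt{\frac{p(1-p)}{q^2-1}}+p\,\frac{q^2-2}{q^2-1}.$$

**Theorem 1.** *Let $q\ge2$ and $0<p<1/2$ satisfy*
$$R_H>0\quad\text{and}\quad \beta>b^2. \tag{1}$$
*There are $\gamma>0$ and an integer $w$ such that, for all large multiples $n$ of $w$ and $t=\lfloor pn\rfloor$, there is an $(n,K,t,2^{-\gamma n})_q$ code with*
$$KN_t\ge 2^{\gamma n}q^n .$$
*For every $q\ge 2$, condition (1) holds on a nonempty open interval of $p$. For $q=2$, this interval contains $[0.184,0.189]$.*

For qubits our $\gamma$ is very small. In large dimension we obtain an explicit gain.

**Theorem 2.** *Let $p=0.499$, and let $q$ be a sufficiently large even integer. For all large multiples $n$ of 3 and $t=\lfloor pn\rfloor$, there is an $(n,K,t,2^{-\Omega(n)})_q$ code with $KN_t\ge2^{n/100}q^n$.*

Haar-random codes with these parameters have error tending to 1 (Proposition 8). Each theorem therefore refutes the conjecture.

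### 1.3 The idea

This subsection is motivation only.

As in [DSS98], we combine a degenerate inner code with a random outer code. Put one parity check of weight $w$ on each block of $w$ qudits. Errors that differ by the check become equivalent, which saves about $\beta^w$ bits of error entropy per block. Under random noise the check has bias $b^w$, which wastes about $b^{2w}$ bits. So there is a net gain against random noise when $\beta>b^2$.

An adversary, however, can use only errors that preserve the check. The loss then rises to about $b^w$, which exceeds the gain.

Guruswami and Smith [GS10] faced a similar problem: their payload code works against random errors but fails against an adversary who can use its structure. They added a short, hidden *control* part that determines how the payload is read. They also used the nonlinear manipulation-detection checks of [CDF+08], which an additive error cannot reliably preserve.

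We adapt this idea by using three qudits of each block as controls. For qubits, the inner code is the even-parity code followed by the non-Clifford gate $e^{-i\pi X_1X_2X_3/8}$. An error on the controls can now change the basis in which the parity is stored. To keep the check biased, the adversary must treat the controls atypically, and that costs error entropy. Here the error budget plays the role that bounded computation plays in [GS10].

Formally, the controls create a spectral gap (Lemma 7). The gap brings the loss back down to order $b^{2w}$.

Section 2 attaches a number $\lambda$ to a block. Section 3 turns $\lambda<1$ into a code that beats the Hamming bound. Sections 4 and 5 bound $\lambda$.

## 2. One block

Write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms.

Fix a divisor $\kappa\ge2$ of $q$. We take $\kappa=q$ for Theorem 1 and $\kappa=2$ for Theorem 2. View each qudit as $\mathbb C^\kappa\otimes\mathbb C^{q/\kappa}$. Its $q^2$ *Paulis* are the tensor products of the Weyl operators of the two factors, taken up to phase. The weight $|e|$ of a multi-qudit Pauli $e$ is the number of qudits on which it is not the identity. The Paulis of weight at most $t$ span $\mathcal E_t$.

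Let $X,Z$ be the shift and clock on $\mathbb C^\kappa$, with $ZX=\omega XZ$ and $\omega=e^{2\pi i/\kappa}$. On $w\ge3$ qudits, put
$$A=X\otimes X^{-1}\otimes X\otimes I^{\otimes(w-3)},\qquad B=Z^{\otimes w}.$$
The first three qudits are the *controls*. The others are the *payload*.

We have $A^\kappa=B^\kappa=I$ and $BA=\omega AB$. So $A$ and $B$ generate a full $\kappa\times\kappa$ matrix algebra, and the block factors as $\mathcal L\otimes\mathcal G$ with $\dim\mathcal G=\kappa$. Both operators act on $\mathcal G$ alone. In a suitable basis,
$$A|a\rangle=\omega^a|a\rangle,\qquad B|a\rangle=|a-1\rangle\qquad(a\in\mathbb Z_\kappa).$$

A *class* is a coset of $\langle A,B\rangle$ among the Paulis of the block. It has $\kappa^2$ elements. For a Pauli $e$, let $g(e)=A^iB^j$ be the element with the same commutation phases with $A$ and $B$ as $e$. Then $e\,g(e)^{-1}$ acts on $\mathcal L$ alone. Up to phase,
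$$e=P_c\otimes g(e),$$
where the unitary $P_c$ depends only on the class $c$ of $e$. For $c\ne c'$, the operators $P_c\otimes I$ and $P_{c'}\otimes I$ are distinct Paulis, so $\operatorname{tr}P_c^\dagger P_{c'}=0$.

Fix a unit vector $\chi\in\mathcal G$. **The inner code is $\mathcal L\otimes\chi$.** Put $\chi_e=g(e)\chi$. For each class $c$, the spaces
$$S_c(d)=\operatorname{span}\{\chi_e:e\in c,\ |e|\le d\}$$
increase from $S_c(-1)=0$ to $S_c(w)=\mathcal G$. Let $H_c$ be the Hermitian operator on $\mathcal G$ that equals $d$ on $S_c(d)\ominus S_c(d-1)$. Define
$$x=\frac{p}{(1-p)(q^2-1)}<1,\qquad \mu(e)=(1-p)^wx^{|e|},\qquad \Gamma_c=(1-p)^wx^{H_c}.$$
Thus $\mu$ is the depolarizing distribution.

There is a concrete description of $\Gamma_c$. List the class by increasing weight, and *keep* $e$ if $\chi_e$ is not in the span of the earlier vectors. The eigenvalues of $\Gamma_c$ are the numbers $\mu(e)$ for the $\kappa$ kept elements. Gram–Schmidt gives the eigenvectors.

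Finally, define a completely positive map on the operators on $\mathcal G$:
$$\mathcal M(Y)=\kappa\sum_c\Gamma_c^{1/2}\,Y\,\Gamma_c^{1/2}.$$
It is self-adjoint and positive semidefinite for the Hilbert–Schmidt inner product. **Let $\lambda$ be its largest eigenvalue.** Testing on $Y=I$ gives
$$\lambda\ge\sum_c\operatorname{tr}\Gamma_c\ge\sum_c\max_{e\in c}\mu(e)\ge\kappa^{-2}. \tag{2}$$

## 3. From one block to a code

**Theorem 3.** *Suppose that $0<p<1/2$, $\lambda<1$, and*
$$wR_H>\log\kappa,\qquad wp\log\frac{q^2-1}{q}\ge4\log\kappa. \tag{3}$$
*Let $R_H<R<R_H+\frac1w\log\frac1\lambda$. For all large multiples $n$ of $w$, there is an $(n,\lfloor2^{Rn}\rfloor,\lfloor pn\rfloor,2^{-\Omega(n)})_q$ code.*

Throughout this section, put
$$n=wm,\quad t=\lfloor pn\rfloor,\quad K=\lfloor2^{Rn}\rfloor,\quad M=\dim\mathcal L^{\otimes m}=q^n/\kappa^m,$$
$$N=(1-p)^{-n}x^{-pn}=q^n2^{-nR_H}.$$
The usual binomial estimates give $N/\mathrm{poly}(n)\le N_t\le N$.

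For a tuple of classes $c=(c_1,\dots,c_m)$, let $P_c=\bigotimes_iP_{c_i}$ and $H_c=\sum_iH_{c_i}$, with the $i$th summand acting on the $i$th copy of $\mathcal G$. Let $\Pi_c$ be the spectral projector of $H_c$ for eigenvalues at most $t$. Let $\mathcal C$ be the set of tuples that contain a Pauli of weight at most $t$.

Let $J\psi=\psi\otimes\chi^{\otimes m}$ be the inner encoding. If $e=e_1\otimes\dots\otimes e_m$ belongs to $c$ and $|e|\le t$, then $\bigotimes_i\chi_{e_i}$ lies in the range of $\Pi_c$. By linearity, every $E\in\mathcal E_t$ satisfies
$$EJ=\sum_{c\in\mathcal C}P_c\otimes v_c,\qquad v_c\in\operatorname{ran}\Pi_c. \tag{4}$$
Since the $P_c$ are orthogonal,
$$\sum_c\|v_c\|^2=\tfrac1M\operatorname{tr}(J^\dagger E^\dagger EJ)=:\|E\|_J^2. \tag{5}$$

### 3.1 A bound on the list size

The vector $v_c$ is a quantum syndrome for the logical error $P_c$. The next lemma says that, after a small truncation, few logical errors are compatible with any one syndrome.

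**Lemma 4.** *Let $\lambda'>\lambda$ and $\delta>0$. There are at most $(m+1)^\kappa$ orthogonal projectors $Q_j$ on $\mathcal G^{\otimes m}$ summing to $I$, and projectors $F_{c,j}\le Q_j$, such that*
$$\|(Q_j-F_{c,j})\Pi_c\|\le\delta,\qquad \sum_cF_{c,j}\le\Lambda Q_j,\qquad\text{where }\ \Lambda=\delta^{-4}N(\lambda'/\kappa)^m.$$

*Proof.* The series $Y=\sum_{k\ge0}(\lambda')^{-k}\mathcal M^k(I)$ converges. It satisfies $Y\ge I$ and $0\le\mathcal M(Y)\le\lambda'Y$. Let $Y^{\otimes m}=\sum_jy_jQ_j$ be the spectral decomposition. It has at most $(m+1)^\kappa$ terms, and $Q_j\le Y^{\otimes m}/y_j$.

Put
$$\Theta_c=x^{(H_c-pn)/2}=N^{1/2}\bigotimes_i\Gamma_{c_i}^{1/2}.$$
Since $x<1$, we have $\Theta_c\ge\Pi_c$. Let $F_{c,j}$ be the spectral projector of $Q_j\Theta_cQ_j$ for eigenvalues greater than $\delta^2$. With $F'=Q_j-F_{c,j}$,
$$F'\Pi_cF'\le F'\Theta_cF'\le\delta^2I.$$
This is the first claim. For the second,
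$$F_{c,j}\le\delta^{-4}Q_j\Theta_cQ_j\Theta_cQ_j\le\delta^{-4}y_j^{-1}Q_j\Theta_cY^{\otimes m}\Theta_cQ_j.$$
Summing over all tuples $c$ gives
$$\sum_cF_{c,j}\le\delta^{-4}y_j^{-1}N\,Q_j\big(\mathcal M(Y)/\kappa\big)^{\otimes m}Q_j\le\delta^{-4}N(\lambda'/\kappa)^mQ_j.\qquad\square$$

Choose $\lambda'>\lambda$ and $\gamma_0>0$ with $R+5\gamma_0<R_H+\frac1w\log\frac1{\lambda'}$, and set $\delta=2^{-\gamma_0n}$. Then
$$K\Lambda/M=K\delta^{-4}2^{-nR_H}(\lambda')^m\le\delta. \tag{6}$$
The first condition in (3) gives
$$|\mathcal C|\le N\le M,\qquad K\ge\kappa^m. \tag{7}$$
By (2) and the second condition in (3), $\Lambda\ge N\kappa^{-3m}\ge1$.

### 3.2 The outer code

As in [MTW25], we obtain the outer code from a Gaussian matrix. Let $G$ be a real $M\times K$ matrix with independent centered Gaussian entries of variance $1/M$. For complex matrices $W$ of the appropriate sizes,
$$\mathbb E\,GG^\dagger=\tfrac KMI,\qquad \mathbb E\,G^\dagger WG=\tfrac{\operatorname{tr}W}{M}I,\qquad \mathbb E|\operatorname{tr}G^\dagger W|^2=\tfrac1M\|W\|_F^2.$$

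We use two standard inequalities.

**Gaussian series** [Tro15, Theorem 4.1.1]. Let $W=\sum_ag_aW_a$, where the $g_a$ are independent standard real Gaussians and the $W_a$ are fixed complex $d_1\times d_2$ matrices. Then
$$\mathbb E\|W\|\le\sqrt{2\ln(d_1+d_2)\,\max\{\|\mathbb EWW^\dagger\|,\|\mathbb EW^\dagger W\|\}}. \tag{8}$$

**Chevet's inequality** [Ver18, Section 8.7]. Let $\mathcal T\subset\mathbb R^M$ be bounded, and let $g$ be a standard Gaussian vector in $\mathbb R^M$. For an absolute constant $C$,
$$\mathbb E\sup_{u\in\mathcal T}\|G^{\mathsf T}u\|\le\frac{C}{\sqrt M}\Big(\mathbb E\sup_{u\in\mathcal T}\langle u,g\rangle+\sqrt K\sup_{u\in\mathcal T}\|u\|\Big). \tag{9}$$

**Lemma 5.** *Let $L_1,\dots,L_r:\mathbb C^M\to\mathbb C^D$ be isometries, where $D\le q^n$. Suppose that $\operatorname{tr}L_i^\dagger L_k=0$ for $i\ne k$, that $\|\sum_iL_iL_i^\dagger\|\le\delta M/K$, and that $r\le\delta M$. Then $T=[L_1G\ \cdots\ L_rG]$ satisfies*
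$$\mathbb E\|T^\dagger T-I\|=O(n\sqrt\delta).$$

*Proof.* All dimensions below are $2^{O(n)}$. We have $\mathbb ET^\dagger T=I$ and $\mathbb ETT^\dagger\le\delta I$. So (8) gives $\mathbb E\|T\|=O(\sqrt n)$.

Define a linear map $W$ from $\mathbb C^r$ to the $Kr\times M$ matrices, with the Frobenius norm, by
$$W\alpha=M^{-1/2}\,T^\dagger\sum_i\alpha_iL_i.$$
This map is a Gaussian series in $G$. Since $\mathbb ETT^\dagger\le\delta I$, we have $\mathbb E\|W\alpha\|_F^2\le\delta\|\alpha\|^2$. If $\Xi$ has $K\times M$ blocks $\Xi_1,\dots,\Xi_r$, then
$$\mathbb E\|W^\dagger\Xi\|^2=\frac1{M^2}\sum_i\Big\|\sum_kL_k^\dagger L_i\Xi_k^\dagger\Big\|_F^2\le\frac{r^2}{M^2}\|\Xi\|_F^2\le\delta\|\Xi\|_F^2.$$
Hence $\mathbb E\|W\|=O(\sqrt{n\delta})$ by (8).

Let $T'$ be an independent copy of $T$. The matrices $T_\pm=(T\pm T')/\sqrt2$ are again independent copies of $T$, and
$$T^\dagger T-T'^\dagger T'=T_+^\dagger T_-+T_-^\dagger T_+.$$
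By Jensen's inequality, $\mathbb E\|T^\dagger T-I\|\le2\,\mathbb E\|T^\dagger T'\|$.

Given $T$, the matrix $T^\dagger T'$ is a Gaussian series with
$$\mathbb E'[T^\dagger T'T'^\dagger T]\le\delta\,T^\dagger T,\qquad \mathbb E'[T'^\dagger TT^\dagger T']=W^\dagger W\otimes I_K.$$
One more application of (8) gives
$$\mathbb E\|T^\dagger T'\|\le O(\sqrt n)\big(\sqrt\delta\,\mathbb E\|T\|+\mathbb E\|W\|\big)=O(n\sqrt\delta).\qquad\square$$

The next lemma ensures that the part truncated in Lemma 4 is small on *every* message. Write $P_\alpha=\sum_{c\in\mathcal C}\alpha_cP_c$.

**Lemma 6.** $\ \mathbb E\sup_{\|\alpha\|=1}\|P_\alpha G\|=O(\sqrt n)$.

*Proof.* We first bound $\rho=\sup_{\|\alpha\|=1}\|P_\alpha\|$. By Cauchy–Schwarz, $\rho^2$ is the supremum of $\sum_{c\in\mathcal C}|\langle\phi|P_c|\psi\rangle|^2$ over unit vectors $\phi,\psi$. For any Pauli $e$ in $c$,
$$|\langle\phi|P_c|\psi\rangle|^2=\sum_\xi|\langle\phi\otimes\xi|\,e\,|J\psi\rangle|^2,$$
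where $\xi$ runs over an orthonormal basis of $\mathcal G^{\otimes m}$. For unit vectors $y,z$ and a set $U$ of $t$ qudits,
$$\sum_{\operatorname{supp}e\subseteq U}|\langle y|e|z\rangle|^2=q^t\big\|\operatorname{tr}_{U^c}|z\rangle\langle y|\big\|_F^2\le q^t.$$
Summing over $U$ and $\xi$, and using (3),
$$\rho^2\le\kappa^m\binom ntq^t\le\kappa^mN\Big(\frac q{q^2-1}\Big)^{pn}\le\kappa^{-3m}N.$$
By (2), $K\le\kappa^{2m}q^n/N$. Therefore $K\rho^2\le M$.

Let $\mathcal T=\{\operatorname{Re}(P_\alpha^\dagger\phi):\|\alpha\|=\|\phi\|=1\}$. Its elements have norm at most $\rho$. Splitting an input vector into real and imaginary parts shows that
$$\sup_{\|\alpha\|=1}\|P_\alpha G\|\le2\sup_{u\in\mathcal T}\|G^{\mathsf T}u\|.$$
Also, $\sup_{u\in\mathcal T}\langle u,g\rangle$ is the norm of the matrix with columns $P_cg$ for $c\in\mathcal C$. The two variances of this matrix in (8) are $|\mathcal C|\le M$ and $M$. So its expected norm is $O(\sqrt{nM})$. Now apply (9). $\square$

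### 3.3 Proof of Theorem 3

Let $\mathcal A_j=\bigoplus_{c\in\mathcal C}\operatorname{ran}F_{c,j}$, an external direct sum. Define $T_j$ on $\mathbb C^K\otimes\mathcal A_j$ by
$$T_j\big(\psi\otimes(f_c)_c\big)=\sum_cP_cG\psi\otimes f_c.$$

This is the matrix of Lemma 5 for the isometries $P_c\otimes f$, where $f$ runs over an orthonormal basis of $\operatorname{ran}F_{c,j}$. These isometries are pairwise orthogonal. By Lemma 4, (6) and (7),
$$\Big\|\sum_iL_iL_i^\dagger\Big\|\le\Lambda\le\delta M/K,\qquad r=\sum_{c\in\mathcal C}\operatorname{tr}F_{c,j}\le\Lambda\kappa^m\le\delta M.$$
So Lemma 5 applies to each $T_j$. Since $\Lambda\ge1$, it also applies to $G$ itself, with $r=1$ and $L_1=I$.

There are polynomially many $j$, and the ranges of the $T_j$ are mutually orthogonal. Combine them into one map $T$ on $\mathbb C^K\otimes\mathcal A$, where $\mathcal A=\bigoplus_j\mathcal A_j$. By Markov's inequality, we can fix $G$ so that
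$$\|T^\dagger T-I\|\le2^{-\Omega(n)},\qquad \|G^\dagger G-I\|\le2^{-\Omega(n)},\qquad \sup_{\|\alpha\|=1}\|P_\alpha G\|\le n. \tag{10}$$
Define the isometries $V=G(G^\dagger G)^{-1/2}$ and $\widetilde T=T(T^\dagger T)^{-1/2}$.

**The encoder is $JV$. The decoder inverts $\widetilde T$ and discards $\mathcal A$.** On the orthogonal complement of the range of $\widetilde T$, it outputs a fixed state.

Let $E\in\mathcal E_t$, with vectors $v_c$ as in (4). Put
$$a(E)=(F_{c,j}v_c)_{c,j}\in\mathcal A,\qquad v'_c=\sum_j(Q_j-F_{c,j})v_c.$$
Then $\|a(E)\|\le\|E\|_J$. Lemma 4 gives $\sum_c\|v_c'\|^2\le(m+1)^\kappa\delta^2\|E\|_J^2$. For every $\psi\in\mathbb C^K$,
$$EJG\psi=T\big(\psi\otimes a(E)\big)+\sum_cP_cG\psi\otimes v'_c.$$

Expand the $v_c'$ in an orthonormal basis of $\mathcal G^{\otimes m}$, and apply the last bound in (10) to each coordinate. The final sum then has norm at most $n(m+1)^{\kappa/2}\delta\,\|E\|_J\|\psi\|$. In particular, $\|EJG\|=O(\|E\|_J)$. The first two bounds in (10) now give
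$$\big\|EJV\psi-\widetilde T\big(\psi\otimes a(E)\big)\big\|\le\zeta\,\|E\|_J\|\psi\|, \tag{11}$$
where $\zeta=2^{-\Omega(n)}$ does not depend on $E$ or $\psi$.

Let $\mathcal N$ have Kraus operators $E_k\in\mathcal E_t$. Trace preservation and (5) give $\sum_k\|E_k\|_J^2=1$. By (11), the Stinespring isometry $\psi\mapsto\sum_kE_kJV\psi\otimes|k\rangle$ is within $\zeta$, in operator norm, of
$$\psi\mapsto(\widetilde T\otimes I)(\psi\otimes a),\qquad a=\sum_ka(E_k)\otimes|k\rangle.$$
Hence $|\|a\|-1|\le\zeta$. Normalizing $a$ gives an isometry within $2\zeta$ of the true one, from which the decoder recovers the message perfectly.

Half the diamond distance between two isometric channels is at most the operator-norm distance between the isometries. So the code has error at most $2\zeta$. $\square$

## 4. Long blocks have $\lambda<1$

Take $\kappa=q$ and fix $p$ satisfying (1). In this section $w\to\infty$. Implied constants may depend on $p,q,\chi$, but not on $w$.

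### 4.1 The choice of $\chi$

We choose $\chi$ with two properties:

* **(P1)** The vectors $A^k\chi$, for $k\in\mathbb Z_q$, are orthonormal.
* **(P2)** $\langle\chi|A^kB|\chi\rangle\ne0$ for every $k$.

Let $\chi=q^{-1/2}\sum_az_a|a\rangle$ with $|z_a|=1$. Then (P1) holds. The quantity in (P2) equals
$$q^{-1}\sum_a\omega^{k(a-1)}\,\overline{z_{a-1}}\,z_a.$$
This trigonometric polynomial is not identically zero, because its monomials are distinct. So almost every choice of phases satisfies (P2). For qubits, $(z_0,z_1)=(1,e^{i\pi/4})$ works.

Call a coset of $\langle A\rangle$ a *strand*. Each class consists of $q$ strands. Within a strand, weights differ by at most 3, and the vectors $\chi_e$ form an orthonormal basis by (P1).

In each class, choose an element $e_c$ of least weight, and call its strand the *main strand*. Let $\nu_c$ be the largest value of $\mu$ on the rest of the class. Put $\nu=\sum_c\nu_c$.

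### 4.2 The gain from degeneracy

We claim that
$$q^{-2}x^{\sqrt w/2}\beta^w\le\nu\le q^2\beta^w. \tag{12}$$

Let $\mu_1$ be the one-qudit depolarizing distribution. For any one-qudit Pauli $\tau\ne I$, direct calculation gives
$$\sum_\sigma\sqrt{\mu_1(\sigma)\mu_1(\sigma\tau)}=\beta.$$
By Cauchy–Schwarz, $\beta<1$.

For the upper bound, note that $\nu_c\le\sqrt{\mu(e_c)\mu(e_cs)}$ for some $s=A^iB^j$ with $j\ne0$. Every such $s$ has weight $w$, so $\sum_e\sqrt{\mu(e)\mu(es)}=\beta^w$. Summing over $s$ gives the bound.

For the lower bound, at least one of $e$ and $eB$ lies outside the main strand. Therefore
$$q^2\nu\ge\sum_e\min\{\mu(e),\mu(eB)\}=\beta^w\,\mathbb E\,x^{|\xi|/2}.$$
Here $\xi=|e|-|eB|$, and $e$ is drawn with probability $\beta^{-w}\sqrt{\mu(e)\mu(eB)}$. Under this law, $\xi$ is a sum of $w$ independent symmetric variables in $\{0,\pm1\}$. So $\mathbb E|\xi|\le\sqrt w$, and Jensen's inequality proves (12).

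Since $b^2<\beta<1$, it follows that
$$\nu>0,\qquad \nu\to0,\qquad b^{2w}=o(\nu). \tag{13}$$

The main strand and an element attaining $\nu_c$ make up $q+1$ elements of $c$, each with probability at least $x^3\nu_c$. Only $q$ elements are kept when forming $\Gamma_c$. Thus $\operatorname{tr}\Gamma_c\le\mu(c)-x^3\nu_c$, and
$$\sum_c\operatorname{tr}\Gamma_c\le1-x^3\nu. \tag{14}$$

### 4.3 The bias of the check

We claim that
$$\|\mathcal M(I)-I\|_F=O(b^w+\nu). \tag{15}$$

Let $\Gamma_c^0=\sum_{e\in c}\mu(e)|\chi_e\rangle\langle\chi_e|$. There are two cases.

* If $\nu_c<x^3\mu(e_c)$, every element of the main strand is strictly lighter than every element outside it. Then $\Gamma_c$ is exactly the main strand's contribution to $\Gamma_c^0$. So $\|\Gamma_c-\Gamma_c^0\|_1\le q^2\nu_c$.
* Otherwise, both $\Gamma_c$ and $\Gamma_c^0$ have trace at most $\mu(c)\le q^2x^{-3}\nu_c$.

Together these give $\sum_c\|\Gamma_c-\Gamma_c^0\|_1=O(\nu)$.

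Now expand $|\chi\rangle\langle\chi|$ in the basis $s=A^iB^j$. Conjugating $s$ by $g(e)$ multiplies it by its commutation phase with $e$. The $\mu$-average of that phase is $b^{|s|}$. By (P1), the terms $A^i$ with $i\ne0$ have coefficient zero. All other nonidentity terms have weight $w$. Hence
$$\sum_c\Gamma_c^0=\frac Iq+b^w\Big(|\chi\rangle\langle\chi|-\frac Iq\Big).$$
Since $\mathcal M(I)=q\sum_c\Gamma_c$, this proves (15).

### 4.4 The controls create a gap

**Lemma 7.** *There is $\theta>0$ such that, for all large $w$ and all traceless Hermitian $Y$,*
$$\langle Y,\mathcal M(Y)\rangle\le(1-\theta)\|Y\|_F^2.$$

*Proof.* Expanding the commutators gives
$$\langle Y,\mathcal M(Y)\rangle=\operatorname{tr}\big(\mathcal M(I)Y^2\big)-\frac q2\sum_c\big\|[\Gamma_c^{1/2},Y]\big\|_F^2.$$
By (15), the first term is $(1+o(1))\|Y\|_F^2$. It suffices to show that the sum is $\Omega(\|Y\|_F^2)$.

For a unit vector $v$, put $d_Y(v)=\|(I-|v\rangle\langle v|)Yv\|^2$. Call $e$ *leading* if it is the unique lightest element of its class $c$. In that case $\chi_e$ is an eigenvector of $\Gamma_c$ with eigenvalue $\mu(e)$, and all other eigenvalues are at most $x\mu(e)$. Applying the commutator to $\chi_e$ gives
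$$\big\|[\Gamma_c^{1/2},Y]\big\|_F^2\ge(1-\sqrt x)^2\mu(e)\,d_Y(\chi_e). \tag{16}$$

Consider the errors
$$e=Z^j\otimes I\otimes I\otimes e',\qquad j\in\{0,1\},$$
where the payload part $e'$ has least weight in its coset of $\langle Z^{\otimes(w-3)}\rangle$. Every other element of the class acts nontrivially on controls 2 and 3, and has payload weight at least $|e'|$. So $e$ is leading. Moreover, $g(e)=A^kB^j$, where $k\in\mathbb Z_q$ is the sum of the $X$-exponents of $e'$.

Under depolarizing noise on the payload, each value of $k$ has probability at least $(1-b^{w-3})/q$. The value of $k$ is constant on cosets of $\langle Z^{\otimes(w-3)}\rangle$, and a lightest element carries at least a $1/q$ fraction of its coset's probability. So, for each $(k,j)$, these leading errors have total probability $\Omega(1)$.

Distinct leading errors lie in distinct classes. Summing (16) therefore gives
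$$\sum_c\big\|[\Gamma_c^{1/2},Y]\big\|_F^2\ge\Omega(1)\cdot\Phi(Y),\qquad \Phi(Y)=\sum_{k\in\mathbb Z_q}\ \sum_{j\in\{0,1\}}d_Y(A^kB^j\chi).$$

The quadratic form $\Phi$ does not depend on $w$. Suppose $\Phi(Y)=0$. Then $\chi$ and all the vectors $A^kB\chi$ are eigenvectors of the Hermitian operator $Y$. By (P2), they share one eigenvalue. By (P1), the vectors $A^kB\chi$ form a basis, so $Y$ is scalar.

Thus $\Phi$ is positive definite on the finite-dimensional space of traceless Hermitian operators. $\square$

### 4.5 Proof of Theorem 1

The map $\mathcal M$ commutes with taking adjoints, so $\lambda$ has a Hermitian eigenvector. Normalize it as $aI/\sqrt q+Y$, with $\operatorname{tr}Y=0$ and $a^2+\|Y\|_F^2=1$. Put $s=\|\mathcal M(I)-I\|_F$. By (14) and Lemma 7,
$$\begin{aligned}\lambda&\le a^2(1-x^3\nu)+2s|a|\,\|Y\|_F+(1-\theta)\|Y\|_F^2\\&\le a^2\Big(1-x^3\nu+\frac{2s^2}\theta\Big)+\Big(1-\frac\theta2\Big)\|Y\|_F^2.\end{aligned}$$
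By (13) and (15), $s^2=O(b^{2w}+\nu^2)=o(\nu)$. So $\lambda<1$ for all large $w$.

Condition (3) also holds for large $w$. Fix such a $w$. Theorem 3 gives codes of some rate $R>R_H$ with error $2^{-\Omega(n)}$, and
$$KN_t\ge2^{(R-R_H)n}q^n/\mathrm{poly}(n).$$

It remains to check that (1) can be satisfied. On $0<p<1/2$, the function $R_H$ decreases and $\beta-b^2$ increases. So (1) defines an open interval. For $q=2$, we have $\beta-b^2>0.0005$ at $p=0.184$, and $R_H>0.001$ at $p=0.189$.

For general $q$, write $u=(q^2-1)^{-1/2}$. Then
$$\beta=p+2u\sqrt{p(1-p)}-pu^2,\qquad b=1-p-pu^2.$$
So $\beta-b^2$ decreases in $q$ and exceeds $p-(1-p)^2$.

For $q\ge19$, take $p=0.385$. Then $p>(1-p)^2$, and $R_H\ge0.23\log19-h_2(0.385)>0.015$.

For $p<3/8$, the function $R_H$ increases in $q$. The remaining dimensions therefore follow from these evaluations.

| $q$ | $p$ | $R_H$ at the smallest $q$ | $\beta-b^2$ at the largest $q$ |
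|---|---|---|---|
| 3 | 0.250 | $>0.023$ | $>0.008$ |
| 4 | 0.285 | $>0.024$ | $>0.014$ |
| 5 | 0.310 | $>0.007$ | $>0.027$ |
| 6–7 | 0.325 | $>0.008$ | $>0.006$ |
| 8–11 | 0.345 | $>0.008$ | $>0.003$ |
| 12–18 | 0.365 | $>0.024$ | $>0.015$ |

This proves Theorem 1. $\square$

## 5. Proof of Theorem 2

Let $q$ be even. Take $\kappa=2$, $w=3$ and $\chi=(|0\rangle+e^{i\pi/4}|1\rangle)/\sqrt2$. Then $\{\chi,A\chi\}$ and $\{B\chi,AB\chi\}$ are mutually unbiased bases of $\mathcal G$. Let $\pi_g$ be the projector onto $g\chi$. We compute the limit of $\mathcal M$ as $q\to\infty$ with $p$ fixed.

Call a Pauli *regular* if it acts nontrivially on the factor $\mathbb C^{q/2}$ of every qudit in its support. Irregular Paulis have total probability $O(q^{-2})$.

Delete from each $\Gamma_c$ the eigenvalues contributed by irregular elements, and call the result $\Gamma'_c$. Then
$$\sum_c\big\|\Gamma_c^{1/2}-(\Gamma'_c)^{1/2}\big\|_F^2=O(q^{-2}).$$
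Since $\sum_c\operatorname{tr}\Gamma_c\le1$, Cauchy–Schwarz shows that this changes $\mathcal M$ by $O(1/q)$.

Each of $A,B,AB$ acts on all three qudits, and only on their $\mathbb C^2$ factors. This leaves three cases for a regular $e$ in a class $c$.

* If $|e|=0$, then $\Gamma'_c=(1-p)^3\pi_I$.
* If $|e|\in\{1,2\}$, then $e$ is the only regular element of $c$ and the unique lightest one. So $\Gamma_c'=\mu(e)\pi_{g(e)}$. The total probability of these errors tends to $u:=3p(1-p)$, and $g(e)$ is uniform among them.
* If $|e|=3$, all four elements of $c$ are regular of weight 3. So $\Gamma'_c=\mu(e)I=\frac14\mu(c)I$. The total probability of these classes tends to $p^3$.

Therefore $\mathcal M$ converges to
$$\mathcal M_\infty(Y)=2(1-p)^3\,\pi_IY\pi_I+\frac u2\sum_g\pi_gY\pi_g+\frac{p^3}2Y.$$
The span of $\pi_I$ and $\pi_A$ is invariant. On it, $\mathcal M_\infty$ has matrix
$$\Big(\frac{3u}4+\frac{p^3}2\Big)I+\begin{pmatrix}2(1-p)^3&u/4\\u/4&0\end{pmatrix}.$$
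On the orthogonal complement, its eigenvalues are at most $u/2+p^3/2$. So
$$\lim_{q\to\infty}\lambda=(1-p)^3+\frac{3u}4+\frac{p^3}2+\sqrt{(1-p)^6+\frac{u^2}{16}}.$$

At $p=0.499$ this limit is $0.9761\ldots$. For large $q$, we thus have $\lambda<0.977$ and $\frac13\log\frac1\lambda>0.011$. Condition (3) holds for large $q$, because $R_H\to\infty$. Theorem 3 with $R=R_H+0.011$ completes the proof. $\square$

## 6. Haar-random codes stop at the Hamming bound

To refute the conjecture as stated, we also check that Haar-random codes cannot match these parameters.

**Proposition 8.** *Let $V:\mathbb C^K\to(\mathbb C^q)^{\otimes n}$ be a Haar-random isometry. Let $F$ be the best entanglement fidelity of any decoder against a uniformly random Pauli of weight at most $t$. Then*
$$\mathbb EF^2\le\frac{q^n}{KN_t}+\frac1K.$$

*Proof.* Put $D=q^n$. Let $\sigma$ be the joint state of the reference and the channel output when half of a maximally entangled state $\Psi$ is encoded.

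The fidelity of a decoder is $\operatorname{tr}(\sigma O)$, where $O=(\mathrm{id}\otimes\mathsf{Dec}^\dagger)(\Psi)$. We have $0\le O\le I$ and $\operatorname{tr}O=D/K$. By Cauchy–Schwarz, $F^2\le(D/K)\operatorname{tr}\sigma^2$. Also,
$$\operatorname{tr}\sigma^2=N_t^{-2}\sum_{|e|,|f|\le t}\big|K^{-1}\operatorname{tr}(V^\dagger e^\dagger fV)\big|^2.$$
For $e\ne f$, convexity bounds the expectation of the summand by $\mathbb E|\langle v|e^\dagger f|v\rangle|^2=1/(D+1)$, where $v$ is a Haar-random unit vector. So $\mathbb E\operatorname{tr}\sigma^2\le1/N_t+1/D$. $\square$

The error $\varepsilon$ of a code is at least $1-F$. At the parameters of Theorems 1 and 2, a Haar-random code therefore has error $1-2^{-\Omega(n)}$ with high probability. Our codes have error $2^{-\Omega(n)}$.

## 7. What remains open

Our outer code is random, and our decoder is not efficient. We do not determine the adversarial capacity. In particular, we do not know whether $R_H$ can be exceeded when $\beta\le b^2$, or whether a positive rate is possible when $R_H\le0$.
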